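\documentclass[11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Capacity Scaling of Wireless Device-to-Device Caching Networks without Hierarchical Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an extended wireless device-to-device (D2D) caching network with $n$ nodes on a grid, path loss exponent $\alpha>2$, and Zipf requests with skewness $\tau$. We give a short, self-contained proof of the per-node capacity scaling law of Liu, Lau and Caire, for all $\alpha$ and $\tau$. In the achievability part, two-hop \textit{phase-conjugate relaying} replaces hierarchical cooperation, and an explicit rule, analyzed by one geometric series, replaces the cache placement optimization. In the converse, we add up the cut-set bounds of all squares in a tiling. This also repairs the original argument, whose bound for a single square can fail when $\alpha<4$. Our upper and lower bounds differ by a polylogarithmic factor instead of $n^{\epsilon}$. At $\tau=3/2$ with $\alpha\geq3$, the original achievability statement omits a logarithmic loss, and we show that it cannot hold as printed.
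\end{abstract}

\section{Introduction}

Wireless devices that store parts of a content library can serve each other's requests over D2D links. The resulting throughput depends on how far a requested file must travel, and on how fast the network can move data over that distance. Liu, Lau and Caire \cite{LLC} combined these two effects into a capacity scaling law for extended networks with Zipf popularity. Their derivation uses a multistage cooperation scheme, an integer program with a rounding algorithm, a five-case analysis, and a random matrix estimate adapted from \cite{OLT}. In this paper, we prove the law from Fano's inequality, the ergodic theorem and elementary estimates.

\subsection{Related Work}

\subsubsection{Capacity Scaling in Ad Hoc Networks}
Multihop gives a per-node rate of order $n^{-1/2}$ \cite{GK}. \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} showed that the optimal exponent in an extended network is $1-\min(3,\alpha)/2$. For $\alpha<3$ they run hierarchical cooperation in bursts; see \cite{NGS09,HC} for later schemes. Their converse rescales the columns of the channel matrix and applies the trace method. We borrow the bursts, the rescaling and the trace method. Niesen, Gupta and Shah \cite{NGS10} bounded the traffic leaving a subsquare. For $\alpha\leq5$, their characterization of the capacity region assumes that the entering traffic is not much larger.

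\subsubsection{Capacity Scaling in Caching Networks}
Gitzenis, Paschos and Tassiulas \cite{GPT} optimized replication densities for multihop on a grid, rounded them to powers of four, and found the transitions at $\tau=1$ and $\tau=3/2$. Niesen, Shah and Wornell \cite{NSW} treated given cache contents under the physical model, with a matching converse for $\alpha>6$. Guo, Yuan and Zhang \cite{GYZ} gave another achievability result based on hierarchical cooperation. From \cite{LLC} we keep two ideas: spreading each file over a dyadic square, and bounding by entropy how much of the library a square can hold.

\subsubsection{Channel Pairing and Coherent Relaying}
Waiting for a matching channel state is the idea behind ergodic interference alignment \cite{NGJV}, which Niesen \cite{Niesen} used to remove the hierarchy from \textit{dense} networks. Pairing the states of successive amplify-and-forward hops is due to Jeon, Chung and Jafar \cite{JCJ}; see also \cite{JWG}. Power gains from matched filtering at relays appear in \cite{DH,MB,NGS09}. Our relaying scheme combines pairing with matched filtering. To our knowledge, it has not been observed that this attains the optimal exponent of \textit{extended} networks in two hops.

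\subsection{Contributions}

\begin{table}
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
 & Proof in \cite{LLC} & This paper\\
\hline
Physical layer, $\alpha<3$ & Hierarchical cooperation, cited from \cite{HC} & Two hops, proved here\\
Cache placement & Integer program, relaxation, rounding & Explicit rule\\
Throughput analysis & Five cases & One geometric series\\
Converse & Two cuts, norm estimate adapted from \cite{OLT} & One tiling, direct count\\
Gap between the bounds & $n^{\epsilon}$ & Polylogarithmic\\
\hline
\end{tabular}
\caption{\label{tab}Ingredients of the two proofs.}
\end{table}

We prove the capacity scaling law given by Theorems 4 and 6 of \cite{LLC}. All references are to its December 2016 version. Table \ref{tab} compares the proofs.
\begin{itemize}
\item \textbf{Phase-conjugate relaying:} Relays store what they hear and forward it when the outgoing phases cancel the incoming ones. There is no recursion and no joint decoding.
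\item \textbf{Explicit cache placement:} Files are grouped by dyadic rank, and each group gets the same share of the memory as of the time.
\item \textbf{One converse for all regimes:} Distant nodes can beamform to a single square, which contradicts Lemma 4 of \cite{LLC} (Remark \ref{rem:beam}). They cannot do so for all squares at once, and the sum over a tiling is easy to bound.
\end{itemize}
Our results concern the capacity. We do not reprove the side claim of \cite[Theorem 4]{LLC} that its placement algorithm is order optimal, since we do not use that algorithm. Two boundary cases in which the printed theorem needs correction are treated in Appendix \ref{app:boundary}.

\subsection{Paper Organization}
Section \ref{sec:model} gives the model. Section \ref{sec:phy} builds the physical layer, and Section \ref{sec:cache} gives the caching scheme and its throughput. Section \ref{sec:scaling} derives the scaling law and its converse, and Section \ref{sec:conc} concludes.

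\section{System Model}\label{sec:model}

\subsection{Wireless Device-to-Device Caching Networks}

There are $n=4^{M}$ nodes on a square grid with unit spacing. For $0\leq m\leq M$, the grid is tiled by \textit{clusters} of side $r=2^{m}$, each with $N=4^{m}$ nodes.

The library consists of independent uniform $F$-bit files $W_{1},\dots,W_{L}$. Node $i$ caches an arbitrary function $B_{i}$ of the library, of at most $L_{C}F$ bits. We write $B_{S}=(B_{i})_{i\in S}$. As in \cite{LLC}, we assume
\begin{equation}
L_{C}<L<nL_{C}.\label{eq:assume}
\end{equation}
Each node issues a new request as soon as its previous one is served. Requests are independent, and file $l$ is chosen with probability
\[
p_{l}=l^{-\tau}/Z,\qquad Z=\sum_{l=1}^{L}l^{-\tau},\qquad\tau\geq0.
\]
To serve a request of node $i$, other nodes send it messages computed from their caches. Node $i$ must decode the file from these messages and $B_{i}$, with error probability vanishing as $F\to\infty$. Following \cite{LLC}, the network carries these messages as independent messages, so their long-run rates must be achievable rates for independent messages. A message may be held by several nodes, which allows cooperative transmission.

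Let $\overline{T}_{i}$ be the mean delivery time at node $i$. A throughput $R$ is \textit{achievable} if $F/\overline{T}_{i}\geq R$ for all $i$ as $F\to\infty$. The per-node capacity $C(n)$ is the supremum of such $R$.

\subsection{Wireless Channel Model}

Node $i$ receives
\[
Y_{i}(t)=\sum_{j\neq i}h_{ij}(t)X_{j}(t)+z_{i}(t),\qquad h_{ij}(t)=r_{ij}^{-\alpha/2}e^{\ii\theta_{ij}(t)}.
\]
Here $r_{ij}$ is the distance, $\alpha>2$, the noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each node has average power at most $P$. At each time the phases are independent and uniform. The phase matrix is stationary and ergodic in time, and all nodes know its current value. This is the fast fading model of \cite{OLT,NGS10}, on which \cite{LLC} is based. Throughout, we put
\[
\gamma=\frac{\min(3,\alpha)}{2}-1\in\left(0,\tfrac12\right].
\]
Constants in $O$, $\Omega$ and $\Theta$ depend only on the fixed parameters of the model. Channel rates are in nats, which affects only these constants.

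\section{Multihop and Phase-Conjugate Relaying Schemes}\label{sec:phy}

The caching scheme needs only the following fact about the channel, which we prove in this section.

\begin{lem}[Per-pair rate within clusters]\label{lem:phy}
Let $N=4^{m}$ with $1\leq m\leq M$. All ordered pairs of nodes that share a cluster of size $N$ can simultaneously communicate independent messages at rate $\Omega(N^{-1-\gamma})$ per pair.
\end{lem}

\subsection{Treating Interference as Noise}

We use a standard coding fact (cf.\ \cite{Lapidoth}).

\begin{lem}[Decoding by correlation]\label{lem:code}
Let $y(t)=ax(t)+\nu(t)$, where $x$ is a codeword from an i.i.d.\ $\mathcal{CN}(0,1)$ codebook and $a>0$ is constant. Let $\nu$ be stationary, ergodic and independent of the codebook and message, with $\E|\nu|^{2}\leq\sigma^{2}$. Then every rate below $\ln(1+a^{2}/\sigma^{2})$ is achievable. Such a rate remains achievable if $y$ is changed by a perturbation that has small enough empirical power and does not depend on the unsent codewords.
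\end{lem}

\begin{IEEEproof}
Fix $\kappa<a^{2}/(a^{2}+\sigma^{2})$ and let the block length be $T$. By the ergodic theorem, the sent codeword passes the test $|x^{H}y|^{2}>\kappa\|x\|^{2}\|y\|^{2}$ with probability tending to one, also after a small perturbation. An unsent codeword is isotropic and independent of $y$, so it passes with probability $(1-\kappa)^{T-1}$. The union bound gives every rate below $-\ln(1-\kappa)$.
\end{IEEEproof}

\subsection{Multihop Scheme for $\alpha\geq3$ or $N=4$}

Let all nodes transmit with power $P$ to their neighbors in a common direction. The interference power is at most $P\sum_{v\in\mathbb{Z}^{2}\setminus\{0\}}|v|^{-\alpha}=O(1)$. Each receiver undoes the phase of its own link and applies Lemma \ref{lem:code}. Time sharing among the four directions gives rate $\Omega(1)$ on every directed grid edge.

Route each message along the row of its source and then along the column of its destination. An edge carries at most $r\cdot r^{2}=N^{3/2}$ messages, so each pair gets rate $\Omega(N^{-3/2})$. This proves Lemma \ref{lem:phy} when $\alpha\geq3$, and also when $N=4$.

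\subsection{Phase-Conjugate Relaying for $\alpha<3$ and $N\geq16$}

Put $\rho=N^{-\gamma}=r^{2-\alpha}$. Split every cluster into $16$ cells of side $r/4$, indexed by $\mathbb{Z}_{4}^{2}$. Choose a source cell $(a_{1},a_{2})$ and a destination cell $(b_{1},b_{2})$, the same in all clusters, and take $(a_{1}+2,b_{2}+2)$ as the relay cell. Let $\mathcal{T}$, $\mathcal{D}$ and $\mathcal{R}$ be the sets of all sources, destinations and relays. Let $\pi:\mathcal{T}\to\mathcal{D}$ be a bijection that preserves clusters.

It suffices to give all pairs $(j,\pi(j))$ rate $\Omega(\rho)$ simultaneously. Indeed, $16^{2}$ choices of cells, each with $N/16$ cyclic shifts $\pi$, cover all pairs, and time sharing among them gives $\Omega(\rho/N)$.

Every relay is at least $r/4$ away from $\mathcal{T}$ in the first coordinate and from $\mathcal{D}$ in the second. Also, $\sum_{|v|\geq r/4}|v|^{-\alpha}=O(\rho)$, and each cluster has $r^{2}/16$ relays and diameter below $\sqrt{2}r$. Hence, for $k\in\mathcal{R}$, $j\in\mathcal{T}$ and $i=\pi(j)$,
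\begin{equation}
\sum_{j'\in\mathcal{T}}|h_{kj'}|^{2}=O(\rho),\qquad
\sum_{k'\in\mathcal{R}}|h_{ik'}|^{2}=O(\rho),\qquad
\sum_{k'\in\mathcal{R}}|h_{ik'}||h_{k'j}|=\Omega(\rho).\label{eq:sums}
\end{equation}
A round has two phases.

\textbf{Phase 1 (Listening):} For $T$ slots, each source $j$ sends $x_{j}/\sqrt{\rho}$, where $x_{j}$ is a codeword from its own $\mathcal{CN}(0,1)$ codebook. Relay $k$ stores
\[
\xi_{k}=\rho^{-1/2}\sum_{j\in\mathcal{T}}h_{kj}x_{j}+z_{k}.
\]
By (\ref{eq:sums}), $\E|\xi_{k}|^{2}=O(1)$.

\textbf{Phase 2 (Forwarding):} During the next $2T$ slots, the relays send the samples $\xi_{k}/\sqrt{\rho}$ from slot $t$ in a slot $t'$ with
\begin{equation}
\theta_{\pi(j),k}(t')\approx-\theta_{kj}(t)\qquad\text{for all }j\in\mathcal{T},\ k\in\mathcal{R}.\label{eq:match}
\end{equation}
Precisely, the two sides of (\ref{eq:match}) are uniform on the same torus. Cut this torus into finitely many boxes of side $\eta$. In each slot $t'$, the relays send the oldest unsent samples whose box matches, if there are any. By the ergodic theorem, with probability tending to one every box occurs more often in Phase 2 than in Phase 1, and then all samples are sent.

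Suppose first that (\ref{eq:match}) holds with equality. Destination $i=\pi(j)$ then receives
\[
y_{i}=\rho^{-1/2}\sum_{k\in\mathcal{R}}|h_{ik}|e^{-\ii\theta_{kj}}\xi_{k}+z_{i}=ax_{j}+\nu,
\qquad a=\frac{1}{\rho}\sum_{k\in\mathcal{R}}|h_{ik}||h_{kj}|=\Omega(1).
\]
The remainder $\nu$ is independent of $x_{j}$. It consists of noise terms and of the terms
\[
\rho^{-1}|h_{ik}||h_{kj'}|e^{\ii(\theta_{kj'}-\theta_{kj})}x_{j'},\qquad k\in\mathcal{R},\ j'\neq j.
\]
All of these are mutually orthogonal, so (\ref{eq:sums}) gives
\[
\E|\nu|^{2}\leq1+\frac{1}{\rho}\sum_{k\in\mathcal{R}}|h_{ik}|^{2}\Big(1+\frac{1}{\rho}\sum_{j'\in\mathcal{T}}|h_{kj'}|^{2}\Big)=O(1).
\]
As a process in $t$, $\nu$ is a function of the ergodic Phase 1 phases and of independent i.i.d.\ symbols and noises, so it is ergodic. The actual mismatch in (\ref{eq:match}) changes $y_{i}$ by at most $\eta\rho^{-1/2}\sum_{k}|h_{ik}||\xi_{k}|$, whose power vanishes as $\eta\to0$ with $n$ fixed. By Lemma \ref{lem:code}, every pair therefore conveys $\Omega(T)$ nats per round.

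Each node spends energy $O(T/\rho)$ per round. We add idle slots so that a round lasts $\Theta(T/\rho)$ slots and the power constraint holds. The rate is then $\Omega(\rho)$, which completes the proof of Lemma \ref{lem:phy}.

\section{Cache Content Placement and Delivery}\label{sec:cache}

\subsection{Cache Content Placement}

One copy of the library takes $L/n$ files of memory per node. Let $Q=L_{C}-L/n>0$ be the spare memory, and put $l_{0}=\lfloor Q/2\rfloor+1\leq L$. Every node stores the files $l<l_{0}$ in full. The other files form the \textit{classes}
\[
\mathcal{L}_{k}=\{l\leq L:\ 2^{k}l_{0}\leq l<2^{k+1}l_{0}\},\qquad0\leq k\leq K=\lfloor\log_{2}(L/l_{0})\rfloor.
\]
Class $k$ receives the share
\[
w_{k}=b_{k}/G,\qquad\text{where }b_{k}=2^{k(1+\gamma-\tau)/(2+\gamma)},\quad G=\sum_{k=0}^{K}b_{k}.
\]
Let $N_{k}$ be the least power of four that is at least $2^{k+1}l_{0}/(w_{k}Q)$, or $n$ if that is smaller. Since $l_{0}>Q/2$, we have $N_{k}\geq4$. In every cluster of size $N_{k}$, each file of class $k$ is split evenly among the nodes.

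Since $|\mathcal{L}_{k}|\leq2^{k}l_{0}$, class $k$ occupies $|\mathcal{L}_{k}|/N_{k}\leq w_{k}Q/2+|\mathcal{L}_{k}|/n$ files of memory per node. The total is at most $Q/2+Q/2+L/n=L_{C}$, so the placement is feasible.

\subsection{Content Delivery}

For a fraction $w_{k}$ of the time, the network runs Lemma \ref{lem:phy} with cluster size $N_{k}$. Each node thus has a dedicated link of rate $\Omega(w_{k}N_{k}^{-1-\gamma})$ from every other node of that cluster. A request of class $k$ needs $F/N_{k}$ bits over each of these links, and so takes time $O(FN_{k}^{\gamma}/w_{k})$. A node has one request at a time, so there is no queueing.

We use code blocks of length $\varepsilon F$. For fixed $n$, a request then spans a bounded number of blocks, and its error probability vanishes as $F\to\infty$. The delay from block boundaries and relaying is proportional to $\varepsilon F$, and is negligible for small $\varepsilon$.

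\subsection{Throughput Performance}

\begin{thm}[Throughput bound]\label{thm:bound}
Under (\ref{eq:assume}), $C(n)=\Omega\big(ZQ^{\gamma}l_{0}^{\tau-1-\gamma}G^{-(2+\gamma)}\big)$.
\end{thm}

\begin{IEEEproof}
Class $k$ is requested with probability at most $(2^{k}l_{0})^{1-\tau}/Z$, and $N_{k}\leq8\cdot2^{k}l_{0}/(w_{k}Q)$. Up to a constant factor, $\overline{T}_{i}/F$ is therefore at most
\[
\sum_{k=0}^{K}\frac{(2^{k}l_{0})^{1-\tau}}{Z}\Big(\frac{2^{k}l_{0}}{w_{k}Q}\Big)^{\gamma}\frac{1}{w_{k}}
=\frac{l_{0}^{1+\gamma-\tau}}{ZQ^{\gamma}}\sum_{k=0}^{K}\frac{b_{k}^{2+\gamma}}{w_{k}^{1+\gamma}}
=\frac{l_{0}^{1+\gamma-\tau}}{ZQ^{\gamma}}\,G^{2+\gamma}.
\]
\end{IEEEproof}

\section{Scaling Laws in Extended Networks}\label{sec:scaling}

\subsection{System Scaling Regime}

As in \cite{LLC}, let $L=a_{1}n^{\beta_{1}}$ and $L_{C}=a_{2}n^{\beta_{2}}$, where $a_{1},a_{2},\beta_{1}>0$ are fixed and $0\leq\beta_{2}\leq\beta_{1}$. Condition (\ref{eq:assume}) leaves two regimes.
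\begin{itemize}
\item Regime I: $\beta_{1}=\beta_{2}$ and $a_{1}>a_{2}$.
\item Regime II: $0<\beta_{1}-\beta_{2}<1$, or $\beta_{1}-\beta_{2}=1$ and $a_{1}<a_{2}$.
\end{itemize}
The definition of Regime II in \cite{LLC} also lists $\beta_{1}-\beta_{2}=1$ with $a_{1}=a_{2}$. This violates (\ref{eq:assume}) and is treated in Appendix \ref{app:boundary}.

Both regimes are described by the single quantity
\[
\Phi=ZL_{C}^{\tau-1}\left(L_{C}/L\right)^{(1+\gamma-\tau)^{+}}.
\]
The sum $Z$ is of order $L^{1-\tau}$, $\log L$ or $1$ when $\tau<1$, $\tau=1$ or $\tau>1$, respectively. Hence
\[
\Phi=\begin{cases}
\Theta\big(n^{(\beta_{2}-\beta_{1})\gamma}\big), & 0\leq\tau<1,\\
\Theta\big(n^{(\beta_{2}-\beta_{1})\gamma}\log n\big), & \tau=1,\\
\Theta\big(n^{\beta_{1}(\tau-1-\gamma)+\beta_{2}\gamma}\big), & 1<\tau\leq1+\gamma,\\
\Theta\big(n^{\beta_{2}(\tau-1)}\big), & \tau>1+\gamma.
\end{cases}
\]
These are the exponents of \cite[Theorems 4 and 6]{LLC} in both regimes.

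\subsection{Throughput Scaling Laws}

\begin{thm}[Achievable scaling law]\label{thm:ach}
In Regime II with $\tau=1+\gamma$, we have $C(n)=\Omega(\Phi/\log^{2+\gamma}n)$. In all other cases, $C(n)=\Omega(\Phi)$.
\end{thm}

\begin{IEEEproof}
In both regimes, $Q$ and $l_{0}$ are $\Theta(L_{C})$, and $2^{K}=\Theta(L/L_{C})$. Theorem \ref{thm:bound} gives $C(n)=\Omega(ZL_{C}^{\tau-1}G^{-(2+\gamma)})$. If $\tau\neq1+\gamma$, the geometric series $G$ has the order of its largest term, so $G^{2+\gamma}=\Theta((L/L_{C})^{(1+\gamma-\tau)^{+}})$. If $\tau=1+\gamma$, then $G=K+1$, which is $O(1)$ in Regime I and $O(\log n)$ in Regime II.
\end{IEEEproof}

In Regime II with $\alpha<3$, this improves on the loss $n^{\Theta(1/\sqrt{\log n})}$ allowed in \cite[Theorem 4]{LLC}. Elsewhere it gives the bounds stated there, except in Regime II with $\alpha\geq3$ and $\tau=3/2$. At that point \cite{LLC} claims no loss at all, and Appendix \ref{app:boundary} shows that this claim is false.

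\subsection{Main Converse Results}

\begin{thm}[Upper bound on the scaling law]\label{thm:conv}
In both regimes and for every $\tau\geq0$, $C(n)=O(\Phi\log^{3}n)$.
\end{thm}

This implies \cite[Theorem 6]{LLC}, where the extra factor is $n^{\epsilon}$.

\subsection{Converse Proof}

For a cluster $S$, let $\lambda(S)$ be the total rate of the messages that are destined for a node in $S$ and held only by nodes outside $S$.

\begin{lem}[Total traffic entering the clusters]\label{lem:cut}
For every $N=4^{m}$ with $0\leq m\leq M$, achievable rates satisfy
\[
\sum_{S}\lambda(S)=O\big(nN^{-\gamma}\log^{3}n\big),
\]
where the sum is over all clusters of size $N$.
\end{lem}

The proof is in Appendix \ref{app:cut}. It remains to bound $\lambda(S)$ from below.

Let $d_{S,l}=H(W_{l}|B_{S})/F\in[0,1]$. Consider a request for file $l$ from a node in $S$. Messages held by some node of $S$ are functions of $B_{S}$. By Fano's inequality, the remaining messages contain at least $d_{S,l}F-o(F)$ bits. Each node completes requests at rate at least $R/F$. Thus, as $F\to\infty$,
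\begin{equation}
\lambda(S)\geq NR\ln2\,\Big(\sum_{l}p_{l}d_{S,l}-o(1)\Big).\label{eq:demand}
\end{equation}
Write $W^{k}=(W_{1},\dots,W_{k})$. Since the files are independent, for $0\leq k'\leq k\leq L$ we have
\begin{equation}
H(B_{S}|W^{k'})-H(B_{S}|W^{k})=\sum_{k'<l\leq k}I(B_{S};W_{l}|W^{l-1})\geq F\sum_{k'<l\leq k}(1-d_{S,l}).\label{eq:chain}
\end{equation}
Taking $k'=0$ and using $H(B_{S})\leq NL_{C}F$ gives $\sum_{l\leq k}d_{S,l}\geq k-NL_{C}$. Hence $\sum_{l}p_{l}d_{S,l}\geq p_{k}(k-NL_{C})$. Summing (\ref{eq:demand}) over the clusters and applying Lemma \ref{lem:cut}, we obtain
\begin{equation}
R\,p_{k}(k-NL_{C})=O(N^{-\gamma}\log^{3}n).\label{eq:key}
\end{equation}

Take $k=L$ if $\tau\leq1+\gamma$, and $k=\min(L,\lceil2L_{C}\rceil)=\Theta(L_{C})$ otherwise. Let $N$ be the largest power of four not exceeding $\max(1,k/(2L_{C}))$. Then $N\leq n$ and $N=\Theta(k/L_{C})$. If $k\geq2L_{C}$, then $k-NL_{C}\geq k/2$. Otherwise $k=L$ and $N=1$, and $k-NL_{C}=L-L_{C}=\Omega(k)$. In either case, (\ref{eq:key}) yields
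\[
R=O\big(Zk^{\tau-1}(L_{C}/k)^{\gamma}\log^{3}n\big)=O(\Phi\log^{3}n),
\]
which proves Theorem \ref{thm:conv}.

\begin{rem}\label{rem:beam}
The sum over clusters is essential. Lemma 4 of \cite{LLC} bounds the MIMO capacity into one central square $S$ of $N=\Theta(n^{\beta_{1}-\beta_{2}})$ nodes by $O(N^{1-\gamma}n^{\epsilon})$, with inputs that may depend on the channel. Suppose $\alpha<4$ and $0<\beta_{1}-\beta_{2}\leq2-\alpha/2$. Let every $j\notin S$ send $\sqrt{P/N}\sum_{i\in S}e^{-\ii\theta_{ij}}x_{i}$. Node $i\in S$ receives $x_{i}$ with amplitude $\Omega(n^{1-\alpha/4}/\sqrt{N})=\Omega(1)$, and its interference power is at most $P\sum_{j}r_{ij}^{-\alpha}=O(1)$. By Lemma \ref{lem:code}, that MIMO capacity is $\Omega(N)$, which contradicts the stated bound.
\end{rem}

\section{Conclusion}\label{sec:conc}

We have shown that the per-node capacity of an extended D2D caching network equals $\Phi$ up to polylogarithmic factors, for all $\alpha>2$ and $\tau\geq0$. Achievability reduces to one signal-to-interference calculation and one geometric series. The converse reduces to one entropy inequality and one cut-set bound summed over a tiling.

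Phase-conjugate relaying is a proof device. It uses the global channel knowledge that the model provides, and the wait for a matching state is very long. The caching scheme uses the channel only through Lemma \ref{lem:phy}, so hierarchical cooperation can be substituted, with its usual $n^{o(1)}$ loss, when these features are undesirable.

\appendix

\subsection{Proof of Lemma \ref{lem:cut}}\label{app:cut}

\subsubsection*{Step 1: Cut-set bound}
Consider a reliable code of length $T$, and let $\boldsymbol{\theta}$ denote all the phases. For a node $i$ in cluster $S$, put
\[
s_{i}(t)=\sum_{j\notin S}h_{ij}(t)X_{j}(t),\qquad v_{i}(t)=\E\big[|s_{i}(t)|^{2}\,\big|\,\boldsymbol{\theta}\big].
\]
Reveal to $S$ the phases, any randomness of the code, and all messages not counted in $\lambda(S)$. The signals sent and received in $S$ can then be reconstructed, slot by slot, from $\tilde{Y}=(s_{i}(t)+z_{i}(t))_{i\in S,\,t\leq T}$. The noise in each slot is independent of the messages, the phases, the past and the current inputs. Fano's inequality and the Gaussian bound on differential entropy therefore give
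\begin{equation}
T\lambda(S)-o(T)\leq h(\tilde{Y}|\boldsymbol{\theta})-h\big((z_{i}(t))_{i\in S,\,t\leq T}\big)\leq\sum_{t\leq T}\sum_{i\in S}\E\ln(1+v_{i}(t)).\label{eq:cutset}
\end{equation}
We sum this over all clusters and suppress $t$.

\subsubsection*{Step 2: Rescaling}
Let $\delta_{j}\in\{1,\dots,r\}$ be the distance from node $j$ to the nearest point of $\mathbb{Z}^{2}$ outside its cluster. Each value is taken by at most $4r$ nodes of a cluster. Since $2\gamma\leq1$,
\begin{equation}
\sum_{j}\delta_{j}^{-2\gamma}\leq\frac{4n}{r}\sum_{\delta=1}^{r}\frac{r^{1-2\gamma}}{\delta}=O(nN^{-\gamma}\log n).\label{eq:weights}
\end{equation}
Define the $n\times n$ matrix $\mathbf{A}$ by $A_{ij}=\delta_{j}^{\gamma}h_{ij}$ if $i$ and $j$ lie in different clusters, and $A_{ij}=0$ otherwise. The vector $(s_{i})$ is the image of $(\delta_{j}^{-\gamma}X_{j})$ under $\mathbf{A}$. Therefore
\[
\sum_{i}v_{i}\leq\Lambda\omega,\qquad\text{where }\Lambda=\|\mathbf{A}\|^{2},\quad\omega=\sum_{j}\delta_{j}^{-2\gamma}\,\E\big[|X_{j}|^{2}\,\big|\,\boldsymbol{\theta}\big].
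\]
For a nonzero entry, $\delta_{j}\leq r_{ij}$ and $2\gamma\leq\alpha-2$ give $|A_{ij}|^{2}\leq r_{ij}^{-2}$. Hence every row sum and column sum of $|A_{ij}|^{2}$ is at most $\sigma^{2}=8(1+\ln n)$.

\subsubsection*{Step 3: Moments of the norm}
For every integer $q\geq1$,
\begin{equation}
\E\Lambda^{q}\leq\E\operatorname{tr}(\mathbf{A}\mathbf{A}^{H})^{q}\leq n\,q!\,\sigma^{2q}.\label{eq:moment}
\end{equation}
To see this, expand the trace over closed walks of length $2q$ that alternate between rows and columns. A row-to-column step contributes an entry of $\mathbf{A}$, and a column-to-row step contributes a conjugated entry. The phases are independent and uniform. So a walk has zero mean unless the steps of the first kind can be paired with those of the second, with paired steps using the same entry. In that case its value is the product of $|A_{ij}|^{2}$ over the pairs.

Fix the starting row and the pairing, in at most $n\,q!$ ways, and build the walk step by step. The earlier step of a pair chooses an entry in the current row or column, with total weight at most $\sigma^{2}$. The later step has at most one choice. This proves (\ref{eq:moment}).

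\subsubsection*{Step 4: Combining the bounds}
For $\mu>0$ and $x\geq0$, we have $1+\Lambda x\leq(1+\mu x)\max(1,\Lambda/\mu)$. Together with concavity of the logarithm, this gives
\[
\sum_{i}\ln(1+v_{i})\leq n\ln(1+\Lambda\omega/n)\leq\mu\omega+n(\Lambda/\mu)^{q}.
\]
Take $q=\lceil2\ln n\rceil$ and $\mu=eq\sigma^{2}=O(\log^{2}n)$. By (\ref{eq:moment}), the last term has mean at most $n^{2}e^{-q}\leq1$. By the power constraint, the time average of $\E\omega$ is at most $P\sum_{j}\delta_{j}^{-2\gamma}$. Now (\ref{eq:cutset}) and (\ref{eq:weights}) give
\[
\sum_{S}\lambda(S)\leq\mu P\sum_{j}\delta_{j}^{-2\gamma}+1=O(nN^{-\gamma}\log^{3}n).
\]

\subsection{Two Boundary Cases}\label{app:boundary}

Nothing in this appendix is used in the proofs above.

\subsubsection*{Case 1: Regime II with $\alpha\geq3$ and $\tau=3/2$}
Here \cite[Theorem 4]{LLC} asserts that the throughput $R^{\star}$ of its scheme is $\Omega(\sqrt{L_{C}})$. This fails for every $\alpha\geq3$. That scheme shares time equally among $M_{b}\geq\log_{4}(L/L_{C})=\Omega(\log n)$ levels. Constraint (4) of \cite{LLC} with $m=1$ then gives $R^{\star}\sum_{l>L_{C}}p_{l}=O(1/\log n)$, so $R^{\star}=O(\sqrt{L_{C}}/\log n)$.

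For $\alpha>5$, no other scheme attains the printed bound either: we show that $C(n)=o(\sqrt{L_{C}})$. We do not settle this stronger statement for $3\leq\alpha\leq5$. The argument telescopes entropies as in multilevel diversity coding \cite{RYH}.

In Step 2 of Appendix \ref{app:cut}, replace $2\gamma$ by a number $\beta\in(1,\alpha-4)$. Then $\sum_{j}\delta_{j}^{-\beta}=O(n/r)$ and $|A_{ij}|\leq r_{ij}^{-(\alpha-\beta)/2}$. The row and column sums of $|A_{ij}|$ are bounded, so $\Lambda=O(1)$ for all phases. Using $\ln(1+v)\leq v$, we get $\sum_{S}\lambda(S)=O(n2^{-m})$.

Let $\bar{d}_{m,l}$ be the mean of $d_{S,l}$ over the clusters of size $4^{m}$. By (\ref{eq:demand}), there is a constant $c$ such that, for large $F$,
\[
\sum_{l\leq k}\bar{d}_{m,l}\leq ck^{3/2}2^{-m}/R\qquad(k\leq L).
\]
Suppose that $R=4c\sqrt{\epsilon L_{C}}$ is achievable for a fixed $\epsilon\in(0,1)$. For $0\leq m\leq\log_{4}(L/L_{C})$, put $k_{m}=\lfloor\epsilon4^{m}L_{C}\rfloor$, and let $k_{-1}=0$. Then $\sum_{l\leq k_{m}}\bar{d}_{m,l}\leq k_{m}/4$ and $k_{m-1}\leq k_{m}/4$. Define
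\[
E_{-1}=L_{C},\qquad E_{m}=\frac{1}{nF}\sum_{|S|=4^{m}}H(B_{S}|W^{k_{m}})\geq0.
\]
Subadditivity of entropy and (\ref{eq:chain}) give
\[
E_{m-1}-E_{m}\geq4^{-m}\sum_{k_{m-1}<l\leq k_{m}}(1-\bar{d}_{m,l})\geq\tfrac12\,4^{-m}k_{m}.
\]
The right side is at least $\epsilon L_{C}/4$ for all but $O(1)$ of the $\Omega(\log n)$ values of $m$. Summing over $m$ contradicts $E_{-1}=L_{C}$ for large $n$.

\subsubsection*{Case 2: $nL_{C}=L$}
The proof of Theorem \ref{thm:conv} applies unchanged. Splitting every file over all $n$ nodes and using Lemma \ref{lem:phy} gives $C(n)=\Omega(n^{-\gamma})$. For $\tau\leq1$, this is the bound printed in \cite{LLC}.

For $\tau>1$, the printed exponent exceeds $-\gamma$ and is not achievable. Every file must be recoverable from the $n$ caches together, so their joint entropy given $W_{1}$ is at least $(L-1)F-o(F)$. Summing over the four clusters of size $n/4$,
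\[
\sum_{S}I(W_{1};B_{S})=\sum_{S}H(B_{S})-\sum_{S}H(B_{S}|W_{1})\leq F+o(F).
\]
Thus $\sum_{S}d_{S,1}\geq3-o(1)$. Since $p_{1}=\Omega(1)$, (\ref{eq:demand}) and Lemma \ref{lem:cut} give $C(n)=O(n^{-\gamma}\log^{3}n)$. The strict inequality $L<nL_{C}$ in (\ref{eq:assume}) is therefore needed.

\end{document}
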